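\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{The Approximation Ratio of Iterative Rounding\\ for the Gasoline Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the gasoline problem, $n$ fuel canisters must be placed between $n$ given
segments of a circular track so that one lap can be driven with as small a tank
as possible. The iterative rounding algorithm of Rajkovi\'c fills the positions
one at a time, always with a canister that minimizes the value of the linear
programming relaxation. Lorieau showed that its approximation ratio is at least
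$2$ and conjectured that it is exactly $2$. The conjecture was recently refuted
for vector-valued canisters, but it remained open for the original problem.

We disprove the conjecture and determine the order of growth of the ratio. If
ties are broken by input order, the ratio is $\Theta(n)$, and it exceeds $2$
already for $n=21$. However ties are broken, the ratio is $\Omega(\log n)$. Both
lower bounds need only three canister sizes.

We then show that the second bound is tight by giving a polynomial-time
tie-breaking rule with ratio $O(\log n)$. The rule chooses between two
neighboring canister sizes by comparing their deadlines.
\end{abstract}

\section{Introduction}

Suppose that a depot faces a known sequence of demands and receives one delivery
before each of them. The sizes of the deliveries are given, but we may choose
their order, and we want the inventory to fluctuate as little as possible. When
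the demands are the segments of a circular track and the deliveries are fuel
canisters, this is an optimization version of a puzzle of
Lov\'asz~\cite{Lov}. It was introduced by Newman, R\"oglin and Seif~\cite{NRS}.

The input is a multiset $X=\{x_1,\dots,x_n\}$ of canister sizes and a sequence
$y_1,\dots,y_n$ of segment lengths. All numbers are nonnegative, and
$\sum_i x_i=\sum_j y_j$. If position $j$ receives the amount $z_j$, we write
\[
S_m=\sum_{j\le m}z_j,\qquad Y_m=\sum_{j\le m}y_j,\qquad
P_m=S_m-Y_{m-1},\qquad L_m=S_m-Y_m .
\]
We call $P_1,\dots,P_n$ the \emph{peaks} and $L_1,\dots,L_n$ the \emph{valleys}.
Note that $P_n=y_n$ and $L_n=0$ for every order of the canisters.

\begin{definition}
The \emph{gasoline problem} asks for an ordering $z_1,\dots,z_n$ of $X$ that
minimizes the \emph{value} $\max_m P_m-\min_m L_m$.
\end{definition}

We denote the optimal value by $\OPT$ and the largest number in the input by
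$\mu$. Clearly $\mu\le\OPT$. Every ordering has value at most
$\sum_i x_i\le n\mu$, so every ordering is an $n$-approximation.

\subsection{The Iterative Rounding Algorithm}

The problem has the following linear programming relaxation, in which
$Z=(Z_{ij})$ ranges over the doubly stochastic $n\times n$ matrices:
\begin{equation}\label{eq:lp}
\min\ \beta-\alpha\quad\text{such that}\quad
z_j=\sum_i Z_{ij}x_i,\quad P_j\le\beta,\quad L_j\ge\alpha\quad(j=1,\dots,n).
\end{equation}
Rajkovi\'c~\cite{Raj} proposed to round it as follows.

\begin{algorithm}[H]
\caption{Iterative rounding}\label{alg:ir}
\begin{algorithmic}[1]
\For{$j=1$ to $n$}
\State For each unused canister $i$, solve \eqref{eq:lp} with the earlier
choices fixed and $Z_{ij}=1$.
\State Place at position $j$ a canister for which the value is smallest.
\EndFor
\end{algorithmic}
\end{algorithm}

We say that the algorithm is at \emph{time $t$} when $t$ positions are filled. We
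let $\eta_t$ be the value of \eqref{eq:lp} at that time and $R_t$ the multiset of
unused canisters. Then $\eta_0\le\OPT$, the sequence $\eta_t$ is nondecreasing,
and $\eta_n$ is the value of the output.

Lorieau~\cite{Lor} proved that the approximation ratio of Algorithm~\ref{alg:ir}
is at least $2$. He conjectured that it is a $2$-approximation, both for the
problem above and for its generalization to $d$-dimensional vectors. Nikoleit,
Anand, Naredla and R\"oglin~\cite{NANR}, whose account of these two theses we
follow, refuted the vector version with the help of a computer search. The
largest ratio in their summary of results is $4.65$. They record the
one-dimensional conjecture as open, and they list no upper bound for the
algorithm.

We show that the conjecture is false. The ratio depends on how ties in Line~3
are broken, and we determine it up to constant factors at both extremes.
\begin{itemize}
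\item If the first minimizer in the input is chosen, the ratio is $\Theta(n)$
(Theorem~\ref{thm:linear}). This is the order of the guarantee that holds for an
arbitrary permutation.
\item There are instances on which \emph{every} run has ratio $\Omega(\log n)$
(Theorem~\ref{thm:log}). Thus no tie-breaking rule, deterministic or randomized,
gives a constant ratio.
\item There is a polynomial-time tie-breaking rule with ratio $O(\log n)$
(Theorem~\ref{thm:upper}).
\end{itemize}

Appending zero coordinates transfers the lower bounds to every dimension $d$.
They also hold for positive integer inputs: replacing every input number $v$ by
$2v+1$ replaces every value $\eta$ by $2\eta+1$ and does not affect the choices
of the algorithm.

\subsection{Related Work}

The gasoline problem is a relative of the stock size problem of Kellerer, Kotov,
Rendl and Woeginger~\cite{KKRW}, in which both supplies and demands may be
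reordered. Newman, R\"oglin and Seif~\cite{NRS} showed that it is NP-hard and gave
a $2$-approximation by a different rounding of \eqref{eq:lp}. We use their result
in the form
\begin{equation}\label{eq:nrs}
\OPT\le\eta_0+\max_i x_i .
\end{equation}
Their rounding rests on a \emph{consecutiveness property}, which says that a
position need only draw on canisters that are adjacent in size among those not
yet used up. Our tie-breaking rule also restricts the choice to two adjacent
sizes. The new difficulty is that Algorithm~\ref{alg:ir} cannot follow a fixed
fractional solution, since it must take any canister that is strictly better in
the current step.

We use two standard paths through a corridor, the taut string and the lazy path;
see Lifshits and Setterqvist~\cite{LS} for a discussion of both. Choosing by
earliest deadline is a familiar device in sequential rounding, as in Tijdeman's
algorithm for the chairman assignment problem~\cite{Tij}. The harmonic growth in
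our logarithmic bounds is of the kind known from the cup game of Dietz and
Sleator~\cite{DS}.

\section{Lower Bounds}

For a multiset $R$, let $\Phi_R(\theta)=\sum_{x\in R}(x-\theta)^+$. We call a
vector $z$ a \emph{fractional ordering} of $R$ if it is the image of $R$ under a
doubly stochastic matrix. By the theorem of Hardy, Littlewood and P\'olya
(see~\cite{MOA}), this is the case if and only if $z$ and $R$ have the same sum
and
\begin{equation}\label{eq:hlp}
\sum_j (z_j-\theta)^+\le\Phi_R(\theta)\qquad\text{for all real }\theta .
\end{equation}
It is enough to check \eqref{eq:hlp} for $\theta\in R$. Indeed, the left side is
convex in $\theta$ and the right side is linear between consecutive elements of
$R$, while the inequalities for $\min R$ and $\max R$ force all $z_j$ to lie
between these two numbers.

A \emph{window} is a pair $(\alpha,\beta)$, and its \emph{width} is
$\beta-\alpha$. It is \emph{feasible at time $t$} if the first $t$ choices can be
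completed by a fractional ordering of $R_t$ so that all peaks and valleys lie in
$[\alpha,\beta]$. It is \emph{optimal} if it is feasible and has width $\eta_t$.
Every feasible window satisfies $\alpha\le0\le\beta$.

\subsection{Breaking Ties by Input Order}

For $k\ge2$ and $n=3k$, consider the instance
\[
X=\{\underbrace{4,\dots,4}_{k},\underbrace{3,\dots,3}_{2k-1},0\},\qquad
y=(\underbrace{2,4,\dots,2,4}_{k\text{ pairs}},\underbrace{4,\dots,4}_{k-1},1).
\]
Both sums equal $10k-3$. The relaxation will repeatedly plan to use a third of
the empty canister, and the algorithm will never carry out this plan.

\begin{theorem}\label{thm:linear}
On this instance $\OPT\le5$, while Algorithm~\ref{alg:ir} returns a value of at
least $k+4$ if it always takes the first minimizer. Hence its approximation ratio
is $\Theta(n)$, and it is at least $11/5$ for $n=21$.
\end{theorem}

\begin{proof}
If we place all the $3$'s, then all the $4$'s, and then the $0$, all peaks and
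valleys lie in $[0,5]$.

We show by induction on $i\le k$ that the algorithm puts $4$ at position $2i-1$
and $3$ at position $2i$. This gives $P_{2i}=i+4$ and $L_{2i}=i$, which proves the
theorem.

Consider position $2i-1$. Every choice has value at least $i+3$. For $i\ge2$ this
is because $P_{2i-2}=i+3$, and for $i=1$ it is because $y_2=4$. Suppose we place
a $4$, so that $P_{2i-1}=i+3$ and $L_{2i-1}=i+1$. Complete the solution as
follows. Mix one $3$ and the $0$ so that $z_{2i}=2$ and $z_n=1$. Put $3$'s at
positions $2i+1,\dots,2k$. Put the remaining $i-1$ canisters of size $3$ and
$k-i$ canisters of size $4$ at positions $2k+1,\dots,n-1$. The valleys at
positions $2i,\dots,2k$ alternate between $i-1$ and $i$, and afterwards they
decrease from $i-1$ to $0$. No peak exceeds $i+3$. So a $4$ is a minimizer, and it
comes first in the input.

Now consider position $2i$. Placing a $3$ gives value $i+4$: use the same
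completion, but with $z_n=0$. Placing a $4$ creates the peak $i+5$. Placing the
$0$ forces $z_n\ge3$ and hence $L_{n-1}=y_n-z_n\le-2$. Since $P_{2i-1}=i+3$, the
value is then at least $i+5$. So the algorithm places a $3$.
\end{proof}

\subsection{Arbitrary Tie-Breaking}

The next instance has canisters of sizes $0$, $1$ and $2$. It consists of many
identical blocks, which share one supply of $2$'s. In each block, an integral
solution needs more $2$'s than a fractional solution of the same width. The
algorithm could cover this loss once and for all by accepting a slightly larger
width. Instead, it spreads each loss over the remaining blocks.

Fix an integer $h\ge3$. A \emph{block} is the following sequence of $4h+2$
segments:
\[
\underbrace{2,\dots,2}_{h},\ \underbrace{0,\dots,0}_{h},\
\underbrace{2,\dots,2}_{h},\ \tfrac32,\ \tfrac12,\ \underbrace{0,\dots,0}_{h}.
\]
Let $K=48h\cdot3^{8h}$, $N=K(4h+2)$ and $U=K(2h-\frac72)$, and let
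$n\ge2N+2U$. The track consists of $K$ blocks followed by $n-N$ segments of
length $1$. There are $U$ canisters of size $2$, $U$ of size $0$, and $n-2U$ of
size $1$. Both sums equal $n$.

Write $s_m=S_m-m$ and $G_m=Y_m-m$. In each block, $G$ forms two \emph{teeth}: it
rises from $0$ to $h$ and returns, and then it rises to $h+\frac12$ and returns.
With $\gamma=\beta-1$, the constraints of \eqref{eq:lp} read
\begin{equation}\label{eq:corridor}
G_m+\alpha\le s_m\le G_{m-1}+\gamma .
\end{equation}

\begin{lemma}\label{lem:use}
Suppose that a block is filled with canisters so that its peaks and valleys lie
in a window of width $\eta$. Then it contains at least $2h+3-2\eta$ canisters of
size $2$.
\end{lemma}

\begin{proof}
Suppose that a tooth starts at $G_p=0$ and has its top at $G_q=A$. The number of
$2$'s at positions $p+2,\dots,q$ is at least
\[
s_q-s_{p+1}=A+1-(P_{p+1}-L_q).
\]
The valley $L_q$ is an integer for the first tooth and an integer plus $\frac12$
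for the second. So these two valleys sum to at least $2\alpha+\frac12$. Adding the
bounds for the two teeth gives $(2h+\frac12)+2-2\eta+\frac12$.
\end{proof}

Fix any run of the algorithm. Let $U_r$ be the number of unused $2$'s at the
moment when exactly $r$ blocks remain, and define $\rho_r$ by
\[
U_r=r\,(2h+\tfrac52-2\rho_r).
\]
Thus $\rho_K=3$. The next lemma says that $\rho_r$ is essentially the value of the
relaxation at that moment.

\begin{lemma}\label{lem:stay}
Let $r\ge48h$ and $3\le\rho_r\le h$, and put $\eta=\rho_r+\frac18$. Suppose that
position $t+1$ lies in the first of the last $r$ blocks. Let $(\alpha,\beta)$ be a
window of width $\eta$ that contains $0$, $1$, and the first $t$ peaks and
valleys. Then some unused canister can be placed at position $t+1$ so that this
window is feasible at time $t+1$.
\end{lemma}

\begin{proof}
We have $\alpha\le0\le\gamma$. Both bounds in \eqref{eq:corridor} change by at
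most $1$ per position, and they are at distance at least $\eta-2\ge1$ from each
other. Hence some $s_{t+1}\in\{s_t-1,s_t,s_t+1\}$ satisfies \eqref{eq:corridor}.
We take $s_{t+1}=s_t$ if possible. A canister of size $1$ is available because
there are more than $N$ of them. If we need a $0$, then $s_t>0$, and a $0$ is
available because $s_n=0$. The count below shows that a $2$ is available if we
need one.

For $t+1<m\le N$, let $s_m$ be the point closest to $s_{m-1}$ that satisfies
\eqref{eq:corridor}. This is the lazy path. Its steps have absolute value at most
$1$, and it rises only while $G$ rises. At the top of a tooth it has height at
least $h+\alpha\ge\gamma$, and from then on it stays at or above $\gamma$. In each
later tooth, of height $A$ say, it therefore rises by at most
$A+\alpha-\gamma=A+1-\eta$ in total. After position $N$ we let
$s_m=\max\{s_{m-1}-1,0\}$. This satisfies \eqref{eq:corridor} and ends at
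$s_n=0$.

We now bound $\sum_j(z_j-1)^+$ from the beginning of the current block. This
block and the next one contribute at most $8h+4$. Each later block contributes at
most $2h+\frac52-2\eta$, which is positive. As $r\ge32h+16$, the total is at most
\[
8h+4+r\,(2h+\tfrac52-2\eta)=8h+4+U_r-\tfrac r4\le U_r .
\]
So the completion satisfies \eqref{eq:hlp} for $\theta=1$. It also does so for
$\theta=0$ and $\theta=2$, since all its entries lie in $[0,2]$.
\end{proof}

\begin{theorem}\label{thm:log}
On this instance $\OPT<6$, while every run of Algorithm~\ref{alg:ir} returns a
value greater than $h$. Hence the approximation ratio is $\Omega(\log n)$ for
every tie-breaking rule.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:stay} with $t=0$ and the window $(0,\frac{25}8)$ shows that
$\eta_0\le\frac{25}8=\rho_K+\frac18$. By \eqref{eq:nrs}, $\OPT<6$.

Suppose that $r\ge48h$ blocks remain, that $3\le\rho_r\le h$, and that the value
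of the relaxation is at most $\rho_r+\frac18$. Any feasible window contains $0$,
$y_n=1$ and the earlier peaks and valleys, and it may be enlarged. Since the
algorithm always takes a minimizer, Lemma~\ref{lem:stay} shows that the value
stays at most $\rho_r+\frac18$ throughout the next block. By
Lemma~\ref{lem:use},
\[
U_{r-1}\le U_r-(2h+3-2\rho_r-\tfrac14)=(r-1)(2h+\tfrac52-2\rho_r)-\tfrac14 ,
\]
that is,
\[
\rho_{r-1}\ge\rho_r+\frac1{8(r-1)} .
\]
In particular, the value is at most $\rho_{r-1}+\frac18$ at the end of the block,
and we can repeat the argument. As $\frac18\ln(K/48h)>h$, we reach some
$r\ge48h$ with $\rho_r>h$.

Applying Lemma~\ref{lem:use} to the last $r$ blocks of the output gives
$U_r\ge r(2h+3-2\eta_n)$, and so $\eta_n>\rho_r>h$. Finally,
$2N+2U=2^{O(h)}$, so for every large $n$ we may take $h=\Omega(\log n)$.
\end{proof}

\section{An Optimal Tie-Breaking Rule}

In this section we prove the matching upper bound.

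\begin{theorem}\label{thm:upper}
There is a polynomial-time tie-breaking rule with which Algorithm~\ref{alg:ir}
returns a value of $O(\log n)\cdot\OPT$.
\end{theorem}

We first describe the feasible windows by explicit inequalities. We then assign a
deadline to each canister size and give a rule under which deadlines never
decrease. This monotonicity lets us assemble the whole history of the run into a
single inequality.

\subsection{Chains}

Fix a time $t$ and a window $(\alpha,\beta)$, and write $\Phi_t=\Phi_{R_t}$. The
remaining prefix sums must lie in the \emph{tube} given by
\[
\lo(m)=Y_m+\alpha,\qquad \hi(m)=Y_{m-1}+\beta\qquad(t<m<n),
\]
together with $\lo(t)=\hi(t)=S_t$ and $\lo(n)=\hi(n)=Y_n$. We call the window
\emph{admissible} if its width is at least $\max_jy_j$ and it contains $P_m$ and
$L_m$ for $m\le t$ and for $m=n$. Feasible windows are admissible.

A \emph{chain} is a sequence $t\le p_1<q_1<p_2<\dots<p_k<q_k\le n$. Its
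\emph{inequality} for the slope $\theta$ is
\begin{equation}\label{eq:chain}
\sum_{i=1}^k\big(\lo(q_i)-\hi(p_i)-\theta(q_i-p_i)\big)\le\Phi_t(\theta).
\end{equation}

\begin{lemma}\label{lem:chain}
An admissible window is feasible if and only if \eqref{eq:chain} holds for all
chains and all $\theta\in R_t$. For a feasible window, \eqref{eq:chain} holds for
all real $\theta$, and also if the indices only increase weakly.
\end{lemma}

\begin{proof}
For a completion inside the tube, the $i$th term is at most
$\sum_{p_i<j\le q_i}(z_j-\theta)$. So necessity follows from \eqref{eq:hlp}.

Conversely, consider the \emph{taut string}, the path $S_t,\dots,S_n$ in the tube
that minimizes $\sum_{j>t} z_j^2$. If $z_m<z_{m+1}$, then $S_m=\hi(m)$, since we
could otherwise raise $S_m$. Likewise, $z_m>z_{m+1}$ implies $S_m=\lo(m)$. So a
maximal run of increments greater than $\theta$ starts on $\hi$ and ends on $\lo$.
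These runs form a chain for which the left side of \eqref{eq:chain} equals
$\sum_{j>t}(z_j-\theta)^+$. Thus the taut string satisfies \eqref{eq:hlp}.
\end{proof}

\paragraph{Symmetry.}
The arguments that follow use only these features of the problem. The tube is
bounded by two fixed sequences shifted by $\alpha$ and $\beta$, and its endpoint
is fixed. We have $\hi(m)-\lo(m)\ge\beta-\alpha-\mu$ for $t<m<n$. Any two sizes
differ by at most $\mu$, and feasible windows contain $0$. All of this is
preserved if we negate the sizes and the prefix sums. Doing so turns
$(\alpha,\beta)$ into $(-\beta,-\alpha)$ and interchanges peaks and valleys. Every
statement below therefore has a mirror image.

\subsection{Deadlines}

Fix a feasible window at time $t$. The \emph{line} of slope $\theta$ is
$\ell_\theta(m)=S_t+\theta(m-t)$.

\begin{definition}
The \emph{deadline} $\tau(\theta)$ is the first $m$ with $t<m<n$ at which
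$\ell_\theta(m)$ lies outside the tube, or $n$ if there is none. The slope
$\theta$ is \emph{low} if $\ell_\theta\le\lo$ at its deadline, and \emph{high} if
$\ell_\theta\ge\hi$ at its deadline.
\end{definition}

Every slope is low or high, and it can be both only if its deadline is $n$. If
$\theta$ is low, then every smaller slope is low and has a deadline of at most
$\tau(\theta)$. The same holds for high slopes and larger ones. The line of slope
$\min R_t$ lies weakly below every completion, so $\min R_t$ is low. Similarly,
$\max R_t$ is high.

If all unused canisters have the same size, there is nothing left to decide.
Otherwise there are sizes $a<b$ in $R_t$, with no size of $R_t$ strictly between
them, such that $a$ is low and $b$ is high. We fix such a pair and put
$g=b-a\le\mu$.

\begin{lemma}\label{lem:ab}
If the window is optimal, then $a$ or $b$ is a minimizer in Line~3 of
Algorithm~\ref{alg:ir}.
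\end{lemma}

\begin{proof}
The taut string is an optimal completion. We claim that its first increment lies
in $[a,b]$. If it were smaller than $a$, then the initial run of increments smaller
than $a$ would end on $\hi$. The line $\ell_a$ would lie strictly above this run,
so $a$ would not be low. The other bound is the mirror image.

Let $c<a$ be an unused size. Some convex combination of the taut string and an
optimal solution with $c$ at position $t+1$ has $z_{t+1}=a$, and its value is at
most that obtained with $c$. Subtracting $(a-\theta)^+$ from both sides of
\eqref{eq:hlp} shows that its later entries form a fractional ordering of $R_t$
with one copy of $a$ removed. So $a$ is at least as good as $c$. In the same way,
$b$ is at least as good as any larger size.
\end{proof}

\begin{lemma}\label{lem:place}
Suppose that $\tau(a)>t+1$. Place $a$ at position $t+1$, keep the window, and
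consider the inequalities \eqref{eq:chain} at time $t+1$ with $\theta\in R_t$.
\begin{itemize}
\item[(i)] An inequality can be violated only if $p_1=t+1$, $q_1<n$ and
$\theta\ge b$, and then by at most $g$. In particular, the window
$(\alpha-g,\beta)$ is feasible at time $t+1$.
\item[(ii)] If the slope $b$ is still high at time $t+1$, then $(\alpha,\beta)$
remains feasible.
\end{itemize}
\end{lemma}

\begin{proof}
The window remains admissible because $\tau(a)>t+1$, and
$\Phi_{t+1}(\theta)=\Phi_t(\theta)-(a-\theta)^+$. In each case we compare the
given chain with a chain at time $t$.

Let $\theta\le a$. It suffices to find a chain at time $t$ whose left side is
larger by at least $a-\theta$. If $p_1=t+1$, we replace $p_1$ by $t$. If
$t+1<p_1\le\tau(a)$, we do the same, and we gain at least $(a-\theta)(p_1-t)$
because $\hi(p_1)\ge\ell_a(p_1)$. If $p_1>\tau(a)$, we prepend the pair
$(t,\tau(a))$, and we gain at least $(a-\theta)(\tau(a)-t)$ because $a$ is low.

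Let $\theta\ge b$, so that $\Phi_{t+1}(\theta)=\Phi_t(\theta)$. If $p_1>t+1$, the
inequality already held at time $t$. If $p_1=t+1$ and $q_1=n$, its left side is
$\sum_{x\in R_{t+1}}(x-\theta)$, so it holds as well. In the remaining case the
first term is $\lo(q_1)-\ell'(q_1)$, where $\ell'$ is the line of slope $\theta$
at time $t+1$.

Suppose that $\ell$ is a line of slope $\theta$ and that, in the tube of time $t$,
there is an $m\ge t+1$ with $\ell\ge\lo$ on $[t+1,m]$ and $\ell(m)\ge\hi(m)$. If
$q_1\le m$, then $\lo(q_1)-\ell(q_1)\le0$. If $q_1>m$, then
\[
\lo(q_1)-\ell(q_1)\le\lo(q_1)-\hi(m)-\theta(q_1-m).
\]
By deleting the first pair or replacing it by $(m,q_1)$, we see that the
inequality holds with $\ell$ in place of $\ell'$.

For (i), take $\ell=\ell'+g\ge\ell_b$ and $m=\tau(b)$. Since $q_1<n$, lowering
$\alpha$ by $g$ repairs the inequality. For (ii), take $\ell=\ell'$, and let $m$
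be the deadline of $b$ at time $t+1$.
\end{proof}

\subsection{The Rule}

While $\eta_t<2\mu$, we break ties arbitrarily. Let $t_0$ be the first time with
$\eta_{t_0}\ge2\mu$; if there is none, Theorem~\ref{thm:upper} is immediate. In a
window of width at least $2\mu$, we have $\hi(t+1)-\lo(t+1)\ge g$, so $\tau(a)$
and $\tau(b)$ cannot both equal $t+1$. If $t_0>0$, we can enlarge an optimal window
at time $t_0-1$ to width $2\mu$ and apply Lemma~\ref{lem:place}(i) or its mirror
image. In all cases,
\begin{equation}\label{eq:start}
\eta_{t_0}\le\max\{\eta_0,3\mu\}\le3\,\OPT .
\end{equation}

From time $t_0$ on, we maintain an optimal window $(\alpha_t,\beta_t)$ and take
deadlines with respect to it. Algorithm~\ref{alg:rule} describes one step for the
case $\tau(b)\le\tau(a)$, in which $\tau(a)>t+1$. If $\tau(b)>\tau(a)$, we use its
mirror image. Each step can be carried out by solving a constant number of linear
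programs.

\begin{algorithm}[H]
\caption{One step of the rule, for $\tau(b)\le\tau(a)$ and current window
$(\alpha,\beta)$}\label{alg:rule}
\begin{algorithmic}[1]
\State If $b$ would still be high after placing $a$, then place $a$ and keep the
window.
\State Otherwise, if $\tau(b)>t+1$, then place $b$ and keep the window.
\State Otherwise, place whichever of $a$ and $b$ gives the smaller value, and move
to an optimal window $(\alpha',\beta')$ such that
\Statex \qquad $\alpha'\le\alpha$ and $\beta'\ge\beta-g$ if $a$ was placed,
\Statex \qquad $\alpha'\le\alpha+g$ and $\beta'\ge\beta$ if $b$ was placed.
\end{algorithmic}
\end{algorithm}

We call an execution of Line~3 a \emph{top step}, and its mirror image a
\emph{bottom step}. Only these steps change the window.

Suppose that the test in Line~1 fails. After placing $a$, the line of slope $b$
would be $\ell_b-g$. So this line first leaves the tube at some $q\ge t+2$, and it
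leaves strictly below. Since $\ell_a+g\le\ell_b-g$ from position $t+2$ on, we get
\begin{equation}\label{eq:flip}
\ell_a+g\le\hi\ \text{ on }[t+2,q],\qquad \ell_a(q)+g<\lo(q),\qquad \tau(a)\le q .
\end{equation}

\begin{lemma}\label{lem:valid}
Algorithm~\ref{alg:rule} is well defined, places a minimizer, and ends with an
optimal window. In a top step,
\[
P_{t+1}\ge\beta_t-\mu,\qquad \eta_{t+1}\le\eta_t+\mu,\qquad
\beta_{t+1}\le\beta_t+2\mu .
\]
\end{lemma}

\begin{proof}
In Line~1 the window remains feasible by Lemma~\ref{lem:place}(ii). In Line~2,
the line of slope $a$ after placing $b$ is $\ell_a+g$, so $a$ is still low by
\eqref{eq:flip}. The window then remains feasible by the mirror image of
Lemma~\ref{lem:place}(ii). In both cases $\eta_{t+1}=\eta_t$, which is the least
possible value.

In Line~3 we place a minimizer by Lemma~\ref{lem:ab}, and
$\eta_{t+1}\le\eta_t+g$ by Lemma~\ref{lem:place}(i). Placing $b$ creates a peak
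above $\beta$, because $\tau(b)=t+1$. So $P_{t+1}\ge\beta-g$ in both cases.

It remains to find the new window. Among the windows of width $\eta_{t+1}$, the
feasible ones are those whose lower end lies in a nonempty interval
$[\alpha^-,\alpha^+]$. Enlarging a window never increases the left side of
\eqref{eq:chain}. Shifting a window upwards by $\delta$ changes the left side by
$-\delta$, $0$ or $\delta$. The change is $-\delta$ exactly when $p_1>t+1$ and
$q_k=n$. Thus $\alpha^-$ is determined by the chains with change $-\delta$ and the
fixed peaks, and $\alpha^+$ by the chains with change $\delta$ and the fixed
valleys.

Suppose that $a$ was placed. By Lemma~\ref{lem:place}(i), the conditions that
determine $\alpha^-$ hold for $(\alpha,\beta)$. Those that determine $\alpha^+$
hold for $(\alpha-g,\beta-g)$. Enlarging these two windows to width $\eta_{t+1}$
gives $\alpha^-\le\alpha$ and $\alpha^+\ge\beta-g-\eta_{t+1}$. Hence
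$[\alpha^-,\alpha^+]$ meets $[\beta-g-\eta_{t+1},\alpha]$, and any common point
can serve as $\alpha'$.

Suppose that $b$ was placed. Compared with placing $a$, the function $\Phi_{t+1}$
is smaller by at most $g$, and $P_{t+1}$ is larger by $g$. So the conditions that
determine $\alpha^-$ hold for $(\alpha+g,\beta+g)$, and we can take
$\alpha'=\alpha^-\le\alpha+g$. Also $\beta'\ge P_{t+1}>\beta$.

In both cases $\beta'=\alpha'+\eta_{t+1}\le\beta+2g$.
\end{proof}

\begin{lemma}\label{lem:mono}
For every $\theta\in R_t$, the deadline of $\theta$ at time $t+1$ is at least its
deadline at time $t$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\tau(b)\le\tau(a)$. Then $\tau(\theta)\le\tau(a)$ for
all $\theta\in R_t$. Let $t+2\le m<\tau(\theta)$, so that $\ell_\theta(m)$ and
$\ell_a(m)$ lie in the old tube. We check that the new line of slope $\theta$ lies
in the new tube at $m$.

Suppose that $a$ was placed. The new tube contains $[\lo(m),\hi(m)-g]$. For
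$\theta\ge b$, the new line lies between $\ell_a$ and $\ell_\theta-g$, which
suffices. For $\theta\le a$, it lies between $\ell_\theta$ and $\ell_a$. This
suffices in Line~1, where the tube is unchanged. It suffices in Line~3 because
$\ell_a(m)\le\hi(m)-g$ by \eqref{eq:flip}.

Suppose that $b$ was placed. The new tube contains $[\lo(m)+g,\hi(m)]$. For
$\theta\ge b$, the new line lies between $\ell_a+g$ and $\ell_\theta$. For
$\theta\le a$, it lies between $\ell_\theta+g$ and $\ell_a+g$, and
\eqref{eq:flip} applies.
\end{proof}

The window may drift as well as grow. The next lemma charges an upward drift to
the peaks that have actually occurred. Let $H_t=\max\{0,P_1,\dots,P_t\}$, and note
that $H_t\le\beta_t\le\eta_t$.

\begin{lemma}\label{lem:drift}
For $t_0\le u\le v$, we have $\alpha_v-\alpha_u\le H_v-H_u+4\mu$.
\end{lemma}

\begin{proof}
Let $w$ be the first time in $[u,v)$ at which a bottom step is taken, or $w=v$ if
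there is none. In the first case $\alpha_v\le L_{w+1}\le\alpha_w+\mu$, by the
mirror image of Lemma~\ref{lem:valid}. So $\alpha_v\le\alpha_w+\mu$ in both cases.

If no top step is taken in $[u,w)$, then $\alpha_w=\alpha_u$ and we are done.
Otherwise, applying Lemma~\ref{lem:valid} to the last such step gives
$\beta_w\le H_v+3\mu$. Since $\eta_w\ge\eta_u$, we obtain
$\alpha_w-\alpha_u\le\beta_w-\beta_u\le H_v+3\mu-H_u$.
\end{proof}

\subsection{Analysis}

If the value never increases after time $t_0$, we are done by \eqref{eq:start}.
Otherwise, let $T\ge t_0$ be the last time with $\eta_{T+1}>\eta_T$. By symmetry
we may assume that a top step is taken at time $T$. Then
$\eta_n\le\eta_T+\mu$.

Placing $a$ at time $T$ makes the window infeasible. By Lemma~\ref{lem:place}(i),
an inequality with $p_1=T+1$, $q_1<n$ and some slope $\theta\ge b$ in $R_T$ is
then violated. We fix this slope $\theta$ for the rest of the proof, and we call
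this chain the \emph{final chain}. Now view it as a chain at time $T$. This
replaces $S_T+a$ by $\hi(T+1)<S_T+b$, so at time $T$ its left side exceeds
$\Phi_T(\theta)-\mu$.

Let $\tau_t$ be the deadline of $\theta$ at time $t$. By Lemma~\ref{lem:mono},
\[
\tau_{t_0}\le\tau_{t_0+1}\le\dots\le\tau_T=T+1<n .
\]
So at each time in $[t_0,T]$ the slope $\theta$ is either low or high, but not
both. We call the time low or high accordingly; time $T$ is high. A canister of
size $\theta$ is available at all these times. Hence the rule places a size of at
least $\theta$ at a low time, and a size of at most $\theta$ at a high time.

A \emph{period} is a maximal interval of low times that is preceded by a high
time. Let the periods be $[u_i+1,v_i]$ for $i=1,\dots,r$, in increasing order.

\begin{lemma}\label{lem:main}
For every $s\in\{t_0,u_1,\dots,u_r\}$,
\begin{equation}\label{eq:main}
\eta_T+\sum_{i:\,u_i\ge s}\big(\beta_{u_i}-\alpha_{v_i}-\eta_s-2\mu\big)
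\le3\eta_s+2\mu .
\end{equation}
\end{lemma}

\begin{proof}
Put $f_t=S_t-\theta t$. The difference $\Phi_s(\theta)-\Phi_T(\theta)$ is the
total increase of $f$ over the steps taken at low times in $[s,T)$. We construct
one instance of \eqref{eq:chain} at time $s$ from three parts.

First, for each period with $u_i\ge s$, we take the pair
$(p,q)=(\tau_{u_i},\tau_{v_i})$. As $u_i$ is high and $v_i$ is low,
\[
f_{u_i}>Y_{p-1}+\beta_{u_i}-\theta p,\qquad f_{v_i}<Y_q+\alpha_{v_i}-\theta q .
\]
The increase of $f$ in this period is
$D_i=f_{v_i+1}-f_{u_i+1}\le f_{v_i}-f_{u_i}+2\mu$. With the window of time $s$, the
pair therefore contributes
\[
Y_q-Y_{p-1}-\theta(q-p)-\eta_s\ \ge\ D_i+\beta_{u_i}-\alpha_{v_i}-\eta_s-2\mu .
\]

Second, if $s$ itself is low, let $[s,v]$ be the initial interval of low times. We
take the pair $(s,\tau_v)$. It contributes at least
$f_v-f_s+\alpha_s-\alpha_v$. Since $\alpha_v\le0$ and $\alpha_s\ge-\eta_s$, this is
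at least $D_0-\mu-\eta_s$, where $D_0=f_{v+1}-f_s$.

Third, we take the final chain. Suppose that it has $k'$ pairs that end before
$n$. Then $k'\ge1$, and the chain has $k'$ or $k'+1$ pairs in total. Passing from
the window of time $T$ to that of time $s$ adds $k'(\eta_T-\eta_s)$ to its left
side, and possibly a further $\beta_T-\beta_s\ge-\eta_s$. So it contributes at
least $\Phi_T(\theta)-\mu+\eta_T-2\eta_s$.

The deadlines are nondecreasing and at most $T+1$, so all these pairs together
form a weakly increasing sequence. By Lemma~\ref{lem:chain}, their contributions
sum to at most $\Phi_s(\theta)$. Since $\Phi_s(\theta)-\Phi_T(\theta)$ is the sum
of the increases $D_i$ that occur above, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We count the periods from the end. Let $s_j=u_{r-j+1}$ for $1\le j\le r$ and
$s_j=t_0$ for $j>r$, and put $e_j=\eta_{s_j}$. The sequence $e_j$ is
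nonincreasing, and at most $j$ periods satisfy $u_i\ge s_j$.

We first apply \eqref{eq:main} with $s=s_1$. The sum has at most one term, and
$\beta_{u_i}-\alpha_{v_i}\ge0$. Hence
\begin{equation}\label{eq:last}
\eta_T\le4e_1+4\mu .
\end{equation}

Next, Lemma~\ref{lem:drift} gives
\[
\beta_{u_i}-\alpha_{v_i}\ge\eta_{u_i}-(H_{v_i}-H_{u_i})-4\mu .
\]
The intervals $[u_i,v_i]$ are disjoint, so
$\sum_i(H_{v_i}-H_{u_i})\le H_T\le\eta_T$. Thus \eqref{eq:main} implies
\[
\sum_{i:\,u_i\ge s}(\eta_{u_i}-\eta_s-6\mu)\le3\eta_s+2\mu .
\]
Take $s=s_{2j}$ with $j\le r$. The sum has at most $2j$ terms. All of them have
$\eta_{u_i}\ge e_{2j}$, and $j$ of them have $\eta_{u_i}\ge e_j$. Therefore
$j(e_j-e_{2j})\le12j\mu+3e_{2j}+2\mu$, and so
\[
e_j\le\Big(1+\frac3j\Big)e_{2j}+14\mu .
\]
This also holds trivially for $j>r$. We iterate it for $j=1,2,4,\dots$ and use
$r<n$ and $\prod_{i\ge0}(1+3/2^i)\le\exp(6)$. This gives
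\[
e_1\le\exp(6)\,\big(\eta_{t_0}+14\mu\lceil\log_2n\rceil\big).
\]
Together with \eqref{eq:start}, \eqref{eq:last} and $\mu\le\OPT$, we obtain
$\eta_n\le\eta_T+\mu=O(\log n)\cdot\OPT$.
\end{proof}

\section{Conclusions}

Iterative rounding is not a constant-factor approximation for the gasoline
problem. Its ratio is $\Theta(n)$ when ties are broken by input order and
$\Theta(\log n)$ when they are broken in the best way. Our lower bounds hold in
every dimension, but our upper bound uses the linear order of the canister sizes.
We do not know whether some tie-breaking rule achieves a polylogarithmic ratio
for two-dimensional canisters.

\begin{thebibliography}{NANR26}

\bibitem[DS87]{DS}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proceedings of the 19th ACM Symposium on Theory of Computing}, 1987.

\bibitem[KKRW98]{KKRW}
H.~Kellerer, V.~Kotov, F.~Rendl, and G.~J. Woeginger.
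The stock size problem.
\emph{Operations Research}, 46(3):S1--S12, 1998.

\bibitem[Lor24]{Lor}
L.~Lorieau.
Master's thesis, 2024. Cited after \cite{NANR}.

\bibitem[Lov07]{Lov}
L.~Lov\'asz.
\emph{Combinatorial Problems and Exercises}.
AMS Chelsea Publishing, second edition, 2007.

\bibitem[LS14]{LS}
M.~Lifshits and E.~Setterqvist.
Energy of taut strings accompanying Wiener process.
arXiv:1405.1651, 2014.

\bibitem[MOA11]{MOA}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold.
\emph{Inequalities: Theory of Majorization and Its Applications}.
Springer, second edition, 2011.

\bibitem[NANR26]{NANR}
H.~Nikoleit, A.~Anand, A.~M. Naredla, and H.~R\"oglin.
The art of being difficult: Combining human and AI strengths to find adversarial
instances for heuristics.
arXiv:2601.16849, 2026.

\bibitem[NRS18]{NRS}
A.~Newman, H.~R\"oglin, and J.~Seif.
The alternating stock size problem and the gasoline puzzle.
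\emph{ACM Transactions on Algorithms}, 14(2), 2018. arXiv:1511.09259.

\bibitem[Raj22]{Raj}
I.~Rajkovi\'c.
Thesis, 2022. Cited after \cite{NANR}.

\bibitem[Tij80]{Tij}
R.~Tijdeman.
The chairman assignment problem.
\emph{Discrete Mathematics}, 32(3):323--330, 1980.

\end{thebibliography}

\end{document}
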